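\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Windings without scaling: a Lindeberg--Feller theorem for symmetric planar random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the winding angle of an arbitrary symmetric random walk in the plane, assuming no moments, no isotropy and no regular variation. We determine the order of its variance, which always lies between $\log n$ and $(\log n)^2$. We also give an explicit condition on the step distribution that is necessary and sufficient for the winding to be asymptotically Gaussian. As an application, we obtain Gaussian windings, both at the origin and at infinity, for a class of L\'evy processes that need be neither isotropic nor self-similar.
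\end{abstract}

\keywords{Winding numbers, random walks, L\'evy processes, central limit theorem, concentration functions, Borsuk's theorem}
\subjclass[2020]{60G50, 60F05, 60G51}
\maketitle

\section{Introduction}

The argument of a planar path can be followed continuously for as long as the path avoids the origin, and the result is its \emph{winding angle}. For Brownian motion, Spitzer \cite{Spi} proved that the winding angle at time $t$, divided by $\frac12\log t$, converges to the Cauchy law.

For a path with jumps one fills in each jump with a line segment, and two regimes have been studied. B\'elisle \cite{Bel} considered centred random walks with bounded steps and identity covariance. Under a mild regularity condition he found the same logarithmic normalisation, with a hyperbolic secant limit. See Shi \cite{Shi} for strong approximations in the isotropic case and Budd \cite{Budd} for exact formulae on the square lattice. Bertoin and Werner \cite{BW} showed that isotropic stable processes and walks of index $\alpha\in(0,2)$ behave quite differently: the normalisation is $\sqrt{\log t}$ and the limit is Gaussian. Doney and Vakeroudis \cite{DV} gave another proof for processes, and Kyprianou and Vakeroudis \cite{KV} used duality to obtain the corresponding functional limit theorem for the windings out of the origin.

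These limit theorems rest on the skew-product structure of an isotropic self-similar process, either directly or through an approximation. They leave two basic questions open. How quickly, and how slowly, can a random walk wind? Which walks have Gaussian windings? We answer both questions for all symmetric walks.

Throughout, $Y,Y_1,Y_2,\dots$ are independent with a common law $\mu$ on $\R^2=\mathbb C$. We assume only that
\[
Y\text{ and }-Y\text{ have the same law, and }\mu\text{ is not concentrated on a line.}
\]
Under $\PP_x$ we put $S_n=x+Y_1+\dots+Y_n$. Let $\angle(x,y)=\arg(1+y/x)\in(-\pi,\pi)$, with the convention that $\angle(x,y)=0$ if the segment $[x,x+y]$ contains the origin. The winding angle is
\[
\theta_{[m,n]}=\sum_{i=m}^{n-1}\angle(S_i,Y_{i+1}),\qquad \theta_n=\theta_{[0,n]}.
\]
The map $y\mapsto-y$ is a rotation, so our assumption does not make $\theta_n$ symmetric, and there is no reason for its mean to vanish.

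Our first result says that the two classical normalisations are the extreme ones. It is a planar counterpart of the distribution-free bounds of Erd\H{o}s and Hunt \cite{EH} for changes of sign.

\begin{theo}[Universal bounds]\label{univ}
There is an absolute constant $C$ such that, whenever $\mu$ gives no mass to any line through the origin,
\[
\frac{\pi^2}{12}\lfloor\log_3n\rfloor\le\Var_0(\theta_n)\le\E_0[\theta_n^2]\le C(\log n)^2,\qquad n\ge2.
\]
\end{theo}

To locate a given walk between these extremes we need a substitute for the covariance matrix. For a positive definite matrix $\Sigma$, write $|y|_\Sigma^2=y\T\Sigma^{-1}y$. Let $j_0$ be the least integer such that $2^{j_0}\mu(\R^2\setminus L)>2$ for every line $L$ through the origin. For each $j\ge j_0$ there is a unique positive definite solution $\Sigma_j$ of
\begin{equation}\label{scatter}
\Sigma_j=2^j\,\E\left[\frac{YY\T}{1+|Y|_{\Sigma_j}^2}\right].
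\end{equation}
Up to a scalar, this is the multivariate $t$ functional of scatter from robust statistics \cite{Mar,KT,DSW}. It describes the size and shape of the walk at time $2^j$. Put
\[
A_j=2^{-j}\sqrt{\det\Sigma_j},\qquad v_k=\sum_{j=j_0}^k\frac{A_j}{A_k},\qquad V_n=\sum_{k=j_0}^{\lfloor\log_2n\rfloor}v_k.
\]
We shall see that $A_j$ is non-decreasing, so that $1\le v_k\le k$. Roughly speaking, $v_k$ is the number of dyadic scales, ending at $2^k$, over which the walk has been diffusive.

\begin{theo}[Lindeberg--Feller theorem for windings]\label{main}
Fix any $\mu$ as above and any starting point.
\begin{enumerate}
\item[(i)] As $n\to\infty$, $\Var(\theta_n)\asymp V_n$ and $\E[(\theta_n-\E\theta_n)^4]\asymp V_n^2$.
\item[(ii)] The following are equivalent.
\begin{enumerate}
\item[(a)] $v_k^2/(v_{j_0}+\dots+v_k)\to0$ as $k\to\infty$.
\item[(b)] $(\theta_n-\E\theta_n)/\sqrt{\Var(\theta_n)}$ converges in law to a standard Gaussian variable.
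\item[(c)] $(\theta_n-a_n)/s_n$ converges in law to a standard Gaussian variable for some $a_n\in\R$ and $s_n>0$.
\end{enumerate}
\item[(iii)] If (a) fails, then the variables in (b) have a subsequential limit $\xi$ such that $\PP(|\xi|\ge r)\ge{\rm e}^{-Cr}$ for some $C<\infty$ and all $r\ge1$.
\end{enumerate}
\end{theo}

In particular, the Gaussian regime of Bertoin and Werner is forced by the lengths of the steps alone, whatever their directions.

\begin{cor}[Heavy tails]\label{heavy}
Suppose that, for some $c_0>0$ and all large $r$,
\begin{equation}\label{tail}
\PP(|Y|>r)\ge c_0\,\E[1\wedge(|Y|^2/r^2)].
\end{equation}
This holds, for example, if $\PP(|Y|>r)$ is regularly varying with index in $(-2,0]$. Then $\Var(\theta_n)\asymp\log n$ and $\theta_n$ is asymptotically Gaussian.
\end{cor}

\begin{rem}
If $\E|Y|^2<\infty$, then $A_j$ is bounded, so $V_n\asymp(\log n)^2$ and (a) fails. Every intermediate power also occurs. For isotropic $\mu$ we have $\Sigma_j=2^jA_jI$, and \eqref{scatter} gives $A_j\asymp\E[|Y|^2\wedge 2^jA_j]$. If $\E[|Y|^2\wedge r^2]\asymp\exp((\log r)^\gamma)$ with $0<\gamma<1$, then $v_k\asymp k^{1-\gamma}$, so the winding is Gaussian with variance of order $(\log n)^{2-\gamma}$. If instead $\E[|Y|^2\wedge r^2]\asymp(\log r)^\beta$ with $\beta>0$, then $v_k\asymp k$ and the winding is not Gaussian, although the walk is transient for $\beta>1$.\hfill$\diamond$
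\end{rem}

Our estimates are uniform in $\mu$, which allows us to return to continuous time. For a process $X$ we write $\theta_{[s,t]}$ for the winding of its filled-in path during $[s,t]$.

\begin{theo}[L\'evy windings at $0$ and at $\infty$]\label{levy}
Let $X$ be a symmetric planar L\'evy process without Gaussian part, issued from the origin, whose filled-in path almost surely does not return there. Suppose that its L\'evy measure $\Pi$ gives infinite mass to the complement of every line through the origin and that, for some $c_0>0$,
\[
\Pi(|y|>r)\ge c_0\int\big(1\wedge(|y|^2/r^2)\big)\,\Pi(\dd y),\qquad r>0.
\]
Then, as $t/s\to\infty$, we have $\Var(\theta_{[s,t]})\asymp\log(t/s)$, and $(\theta_{[s,t]}-\E\theta_{[s,t]})/\sqrt{\Var(\theta_{[s,t]})}$ converges in law to a standard Gaussian variable.
\end{theo}

Taking $s=1$, or $t=1$, extends the Gaussian limits of \cite{BW} and \cite{KV}, at a single time, to processes with no skew-product representation. We do not prove functional versions, and we do not identify the non-Gaussian limits in Theorem \ref{main}(iii). Symmetry cannot simply be dropped from the lower bounds, since a walk with non-zero mean has bounded winding. We do not know whether it is needed for the upper bound in Theorem \ref{univ}.

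The proofs use three ideas. First, the growth of $A_j$ measures both how far the walk is from Gaussian at time $2^j$ and how unlikely it is to revisit smaller scales. Second, we move the centre of rotation along a Gaussian polygon with covariances $\Sigma_j$. This splits the winding into smooth pieces whose drifts are controlled by the same growth. Third, all lower bounds come from exchanging two consecutive strings of steps, and Borsuk's theorem shows that such an exchange alters the winding with probability at least $1/12$.

Section \ref{walks} contains the estimates on the walk itself. Section \ref{winding} proves the upper bounds and the Gaussian approximation, and Section \ref{exchange} proves the lower bounds. The theorems are deduced in Section \ref{proofs}.

\section{Symmetric random walks}\label{walks}

Unless we say otherwise, the constants $C,c>0$ depend only on $j_0$. Note that $j_0=2$ in the setting of Theorem \ref{univ}. Matrices are compared as quadratic forms. We call the integers $j\ge j_0$ \emph{levels}, and we write $|y|_j=|y|_{\Sigma_j}$.

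Let $\Phi_t(\Sigma)=t\,\E[YY\T/(1+|Y|_\Sigma^2)]$. By \cite[Proposition 1 and Theorem 3]{DSW}, the map $\Phi_t$ has a unique positive definite fixed point provided that $t\mu(\R^2\setminus H)>2-\dim H$ for every proper subspace $H$. This justifies \eqref{scatter}. Put
\[
\eps_j=1\wedge\log_2(A_{j+1}/A_j).
\]

\begin{lem}\label{basic}
If $\Sigma\le\Phi_t(\Sigma)$ and $\Phi_t(\Sigma')\le\Sigma'$, then $\Sigma\le\Sigma'$. Moreover $\Sigma_{j+1}\ge2\Sigma_j$, and for all $e\ne0$,
\begin{equation}\label{mom}
2^j\E[1\wedge|Y|_j^2]\le4,\qquad
2^j\E\Big[1\wedge\frac{(e\cdot Y)^2}{e\T\Sigma_je}\Big]\ge1,\qquad
2^j\E[1\wedge|Y|_j^4]\le C\eps_j.
\end{equation}
If $\eps_j<1$, then $\Sigma_{j+1}\le2(1+3\eps_j)\Sigma_j$.
\end{lem}

\begin{proof}
The map $\Phi_t$ is increasing, and $a\Phi_t(\Sigma')-\Phi_t(a\Sigma')$ is positive definite for $a>1$. Let $a$ be the least number with $\Sigma\le a\Sigma'$. If $a>1$, then $\Sigma\le\Phi_t(a\Sigma')<a\Sigma'$, a contradiction. This proves the first claim. The second follows because $\Phi_{2^{j+1}}(2\Sigma_j)\ge2\Sigma_j$.

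Choose coordinates in which $\Sigma_j=I$. The first two bounds in \eqref{mom} follow from \eqref{scatter} by taking the trace and by testing against $e$. They give the third when $\eps_j=1$. Otherwise write $\Sigma_{j+1}=2(I+D)$ with $D\ge0$. Then $\tr D\le\det(I+D)-1=4^{\eps_j}-1\le3\eps_j$. Also $I+D\ge\Phi_{2^j}(2I)$, so
\[
\tr D\ge2^j\,\E\frac{|Y|^4}{(2+|Y|^2)(1+|Y|^2)}\ge\frac{2^j}6\E[1\wedge|Y|^4].\qedhere
\]
\end{proof}

Truncation, symmetry and Kolmogorov's inequality give
\begin{equation}\label{kolm}
\PP_0\Big(\max_{i\le m}|S_i|_\Sigma>1\Big)\le m\,\E[1\wedge|Y|_\Sigma^2].
\end{equation}

We now group the levels into \emph{blocks}. Put $k_1=j_0$, and let $k_{b+1}$ be the first level $k$ with $A_k>2A_{k_b}$, if there is one. Fix a time horizon $n\ge2^{j_0}$ and let $K=\lfloor\log_2n\rfloor$. The $b$-th block is $I_b=[k_b,k_{b+1})\cap[j_0,K]$, and $\ell_b$ is its cardinality. Only non-empty blocks are considered, and $b(j)$ is the index of the block containing $j$. For $j\le k$,
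\begin{equation}\label{blocks}
A_k/A_j\ge2^{b(k)-b(j)-1},\qquad\text{and}\qquad\sum_{j\in I_b}\eps_j\le2.
\end{equation}
Define
\[
w(j,k)=2^{-(b(k)-b(j))/4},\qquad\lambda_b=\sum_{a\le b}2^{-(b-a)/100}\ell_a,\qquad C_0=\sum_{i\ge0}2^{-i/100}.
\]
Since $A_j/A_k\ge1/2$ within a block, \eqref{blocks} and Young's inequality give
\begin{equation}\label{Vell}
V_n\asymp\sum_b\ell_b^2\le\sum_b\lambda_b^2\le C_0^2\sum_b\ell_b^2,\qquad\max_{k\le K}v_k\asymp\max_b\ell_b,\qquad\sum_b\lambda_b\le C_0K.
\end{equation}

Next we estimate concentration functions by the Fourier method of Esseen \cite{Ess} and Hal\'asz \cite{Hal}. For a symmetric measure $\nu\le\mu$, put $\psi_\nu(\xi)=\int(1-\cos\xi\cdot y)\,\nu(\dd y)$ and
\[
q_\nu(t,\Sigma)=\bE\,{\rm e}^{-t\psi_\nu(\eta)},\qquad\eta\sim N(0,\Sigma^{-1}).
\]
We use $\bE$ for averages over auxiliary variables, and we omit the subscript when $\nu=\mu$.

\begin{lem}\label{conc}
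\begin{enumerate}
\item[(i)] $q_\nu(t,\Sigma)$ decreases in $t$ and increases in $\Sigma$, and $q_\nu(t,a\Sigma)\le a\,q_\nu(t,\Sigma)$ for $a\ge1$. Moreover $\E_x\exp(-|S_m|_\Sigma^2/2)\le2q(m,\Sigma)$.
\item[(ii)] $q(t,\Sigma)\le C\big(t\,\E[1\wedge|Y|_\Sigma^2]\big)^{-1/2}$.
\item[(iii)] If $\frac12\Sigma\le s\int yy\T(1+|y|_\Sigma^2)^{-1}\nu(\dd y)\le\Sigma$, then $q_\nu(t,\Sigma)\le Cs/t$.
\item[(iv)] If $\Sigma\le2\Sigma'$ and $s\int(1\wedge|y|_{\Sigma'}^2)\,\nu(\dd y)\le4$, then $q(s+t,\Sigma)\le Cq_\nu(s/2,\Sigma)\,q(t,\Sigma')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $X^\nu$ be the compound Poisson process with L\'evy measure $\nu$. Then $q_\nu(t,\Sigma)=\E\exp(-|X^\nu_t|_\Sigma^2/2)$, which gives the monotonicity in $\Sigma$. Comparing Gaussian densities gives the bound on $q_\nu(t,a\Sigma)$. With $\hat\mu=1-\psi$,
\[
\E_x{\rm e}^{-|S_m|_\Sigma^2/2}\le\bE|\hat\mu(\eta)|^m\le{\rm e}^{-m}\,\bE\big[{\rm e}^{m\hat\mu(\eta)}+{\rm e}^{-m\hat\mu(\eta)}\big].
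\]
The second term is at most the first, because $\bE[\hat\mu(\eta)^i]=\E_0\exp(-|S_i|^2_\Sigma/2)\ge0$ for all $i$.

(ii) We may take $\Sigma=I$. For $\beta,r>0$,
\begin{equation}\label{oned}
\int_\R\exp\Big(-\frac{g^2}4-\beta\,\frac{1-\cos rg}{1\wedge r^2}\Big)\dd g\le\frac C{\sqrt\beta}.
\end{equation}
Indeed, each period of the cosine contributes at most $C\beta^{-1/2}/(1\vee r)$ times the maximum of ${\rm e}^{-g^2/4}$ on it, and these maxima sum to at most $C(1\vee r)$. Put $\phi(\xi,y)=(1-\cos\xi\cdot y)/(1\wedge|y|^2)$ and $\beta=t\E[1\wedge|Y|^2]$. Then $t\psi(\xi)$ is an average over $y$ of $\beta\phi(\xi,y)$, so Jensen's inequality and \eqref{oned} give (ii).

(iii) Again take $\Sigma=I$. Let $\sigma(\dd y)=t|y|^2(1+|y|^2)^{-1}\nu(\dd y)$, $e=y/|y|$ and $Q=\int ee\T\dd\sigma$. Then $\beta I\le Q\le2\beta I$ with $\beta=t/(2s)$. The measure
\[
\varpi(\dd y,\dd y')=\det(e,e')^2\,\sigma(\dd y)\sigma(\dd y')/(2\det Q)
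\]
is a probability, and its marginals are $\frac12e\T Q^{-1}e\,\sigma(\dd y)\le\sigma(\dd y)/(2\beta)$. Hence
\[
t\psi_\nu(\xi)\ge\beta\int\big(\phi(\xi,y)+\phi(\xi,y')\big)\dd\varpi.
\]
Apply Jensen's inequality, change variables to $(\xi\cdot e,\xi\cdot e')$ and use \eqref{oned} twice. This gives
\[
q_\nu(t,I)\le\frac C\beta\int\frac{\dd\varpi}{|\det(e,e')|}\le\frac C\beta\,\frac{(\tr Q)^2}{2\det Q}\le\frac C\beta.
\]

(iv) Let $\eta'\sim N(0,\Sigma'^{-1})$ be independent of $\eta$. We have $\psi_\nu(\eta+\eta')\le2\psi_\nu(\eta)+2\psi_\nu(\eta')$ and $s\bE\psi_\nu(\eta')\le4$. Jensen's inequality in $\eta'$ therefore gives
\[
q(s+t,\Sigma)\le{\rm e}^4\,\bE\big[{\rm e}^{-s\psi_\nu(\eta+\eta')/2}{\rm e}^{-t\psi(\eta)}\big].
\]
Given $\eta+\eta'$, the vector $\eta$ is Gaussian with covariance $(\Sigma+\Sigma')^{-1}$ and some mean $\xi$. The conditional expectation of ${\rm e}^{-t\psi(\eta)}$ is thus
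\[
\E\exp\big({\rm i}\xi\cdot X_t^\mu-|X_t^\mu|^2_{\Sigma+\Sigma'}/2\big)\le q(t,\Sigma+\Sigma')\le3q(t,\Sigma').
\]
Finally, $\eta+\eta'$ has covariance at least $\Sigma^{-1}$, so the remaining factor is at most $q_\nu(s/2,\Sigma)$.
\end{proof}

The next lemma shows that each block makes a return to smaller scales less likely by a fixed factor. The term $yy\T$ will allow for a long step that passes close to the origin.

\begin{lem}\label{return}
Let $j\le u\le k\le K$ be levels, and suppose that $|y|_u\le1$ or $u=k$. Then
\[
q(2^{k-1},\Sigma_j+yy\T)\le C\,2^{u-k}\,2^{-(u-j)/4}\,w(j,k).
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{gain}
q(2^{k-2},\Sigma_j)\le C2^{j-k}w(j,k).
\end{equation}
We may assume that $k\ge i:=j+3$. Let $\nu$ be the restriction of $\mu$ to $\{|y|_i\le1\}$. The mass removed is at most $2^{-j-1}$, so Lemma \ref{conc}(iii) applies with $\Sigma=\Sigma_j$ and $s=2^j$. Lemma \ref{conc}(iv) applies with $\Sigma'=2^{k-i}\Sigma_i$ and $s=t=2^{k-3}$. Let $d\ge0$ be the least integer with $2^d\ge2^k\E[1\wedge|Y|_{\Sigma'}^2]$. Using Lemma \ref{conc}(ii) as well,
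\[
q(2^{k-2},\Sigma_j)\le C2^{j-k}q(2^{k-3},\Sigma')\le C2^{j-k}2^{-d/2}.
\]
It remains to show that $b(k)-b(j)\le2d+4$, which is clear if $k-d<i$. Otherwise, taking a trace shows that $\Phi_{2^{k-d}}(\Sigma')\le\Sigma'$. Hence $\Sigma_{k-d}\le\Sigma'$ by Lemma \ref{basic}, and so $A_{k-d}\le2^dA_i$. By \eqref{blocks}, $b(k-d)-b(i)\le d+1$, and \eqref{gain} follows.

Now take $e\perp y$. Then $|z|_{\Sigma_j+yy\T}^2\ge(e\cdot z)^2/e\T\Sigma_je$ for all $z$, so \eqref{mom} and Lemma \ref{conc}(ii) give $q(t,\Sigma_j+yy\T)\le C(2^j/t)^{1/2}$. As $w(j,k)\ge2^{-(k-j)/4}$, this proves the lemma when $u\ge k-2$. For smaller $u$ we have $\Sigma_j+yy\T\le2\Sigma_u$, and Lemma \ref{conc}(iv) yields
\[
q(2^{k-1},\Sigma_j+yy\T)\le Cq(2^{u-1},\Sigma_j+yy\T)\,q(2^{k-2},\Sigma_u)\le C2^{-(u-j)/2}\,2^{u-k}w(u,k).
\]
To finish, note that $w(u,k)\le2^{(u-j)/4}w(j,k)$.
\end{proof}

A \emph{window} in block $b$ is an integer interval $W=[m_1,m_2)$, together with levels $k'\le k$ in $I_b$, such that $2^{k'-1}\le m_1\le m_2\le2^{k+1}$. Its \emph{width} is $N=k-k'+1$. Given a window and a level $j\le k$, put
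\[
G_{j,y}(x)=\exp\big(-|x|^2_{\Sigma_j+yy\T}/16\big),\qquad H_{j,y}=\sum_{m\in W}G_{j,y}(S_m),\qquad\rho_j=2^{-(b-b(j))/20}N^{1/4}\lambda_b^{3/4}.
\]
Let $u(j,y)$ be the least $u\in[j,k]$ with $|y|_u\le1$, or $k$ if there is none.

\begin{lem}\label{occ}
Write $u=u(j,y)$ and $\Lambda=2^{u-(u-j)/4}$. Uniformly in the starting point,
\begin{equation}\label{occ1}
\E\sum_{m<2^{k+1}}G_{j,y}(S_m)\le C\Lambda(k-j+1),\qquad\E H_{j,y}\le C\Lambda Nw(j,k),\qquad\|H_{j,y}\|_4\le C\Lambda\rho_j.
\end{equation}
\end{lem}

\begin{proof}
For $j\le i\le k$, apply Lemma \ref{return} with $(u\wedge i,i)$ in place of $(u,k)$. It shows that the times in $[2^{i-1},2^{i+1})$ contribute at most $C\Lambda w(j,i)$ to either expectation. The times before $2^{j-1}$ contribute at most $\Lambda$, and they meet $W$ only if $j\in I_b$, in which case $w(j,k)=1$. This gives the first two bounds.

Expanding the fourth power and using the Markov property, as in Kac's moment formula, we get $\E H_{j,y}^4\le C\Lambda^4Nw(j,k)(k-j+1)^3$. Since $k-j+1\le2^{(b-b(j))/100}\lambda_b$, the third bound follows.
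\end{proof}

For $u>j$, \eqref{mom} gives $\mu\{y:u(j,y)=u\}\le C\eps_{u-1}2^{-u}$. Put $\delta_j=\sum_{u\ge j}2^{-(u-j)/4}\eps_u$. Summing over the values of $u$, we obtain, for $j<k$,
\begin{align}
\int(1\wedge|y|_j^2)\,(u(j+1,y)-j)^3\,\|H_{j+1,y}\|_4\,\mu(\dd y)&\le C\rho_j,\label{int2}\\
2^{-j}\eps_j\|H_{j+1,0}\|_4+\int(1\wedge|y|_j^4)\,\|H_{j+1,y}\|_4\,\mu(\dd y)&\le C\delta_j\rho_j.\label{int4}
\end{align}
At the lowest level,
\begin{equation}\label{int0}
\int\|H_{j_0,y}\|_4\,\mu(\dd y)\le C\rho_{j_0},\qquad\int\E H_{j_0,y}\,\mu(\dd y)\le CNw(j_0,k).
\end{equation}
Let $\Gamma=N^{1/8}\lambda_b^{7/8}$, so that $N\le\Gamma\le\lambda_b$. By \eqref{blocks}, the sum of $\delta_j$ over any block is bounded. Also $\ell_a\le2^{(b-a)/100}\lambda_b$ for $a\le b$. Therefore, for $i\le k$,
\begin{equation}\label{sums}
\rho_{j_0}+\sum_{j\le i}\delta_j\rho_j\le C2^{-(b-b(i))/20}\Gamma,\qquad\sum_{j\le i}\rho_j\le C2^{-(b-b(i))/25}\Gamma^2.
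\end{equation}

\section{The winding process}\label{winding}

We shall often change coordinates by a positive definite linear map. Such a map turns every vector by less than $\pi/2$, and it turns $x$ and $-x$ by the same angle. It therefore changes the winding of a polygon with non-zero vertices by at most $\pi$.

Let $\iota(x,y;z)$ be the sign of $\det(z,y)$ if the parallelogram $x+[0,1]y-[0,1]z$ contains the origin, and let it be $0$ otherwise. If the origin is not on the boundary of the parallelogram, then
\begin{equation}\label{para}
\angle(x,y)-\angle(x-z,y)=2\pi\iota(x,y;z)+\angle(x,-z)-\angle(x+y,-z).
\end{equation}
This identity describes the effect of moving the centre of rotation by $z$. We average it over a Gaussian centre.

\begin{lem}\label{form}
Let $\zeta\sim N(0,\Sigma_j)$, let $z$ be independent of $\zeta$ with $\bE\exp(|z|_{j+1}^2/8)\le2$, and put $\omega(x,y)=\bE\,\iota(x-\zeta,y;z)$. Then
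\begin{align*}
|\omega(x,y)|&\le C(1\wedge|y|_j)\,G_{j+1,y}(x),\\
|\E\,\omega(x,Y)|&\le C\,\E\big[(1\wedge|Y|_j^4)\,G_{j+1,Y}(x)\big]+C2^{-j}G_{j+1,0}(x).
\end{align*}
If $z\sim N(0,\Sigma_{j+1}-\Sigma_j)$, the last term may be multiplied by $\eps_j$.
\end{lem}

\begin{proof}
Take $\Sigma_j=I$ and let $\gamma$ be the standard Gaussian density. With $z^\perp={\rm i}z$,
\[
\omega(x,y)=\int_0^1y\cdot a(x+sy)\,\dd s,\qquad a(x)=\bE\Big[z^\perp\int_0^1\gamma(x-rz)\,\dd r\Big].
\]
For fixed $z$, the field inside the expectation and its first three derivatives are at most $C{\rm e}^{-d^2/8}$, where $d$ is the distance from $x$ to $[0,z]$. We have $d^2\ge\frac12|x|_{j+1}^2-|z|_{j+1}^2$. We also have
\begin{equation}\label{chord}
|x+sy|_\Sigma^2\ge|x|^2_{\Sigma+yy\T}-s^2
\end{equation}
for every $\Sigma$ and $s$. Hence $a$ and its first three derivatives are at most $CG_{j+1,y}(x)$ on $[x-y,x+y]$. This proves the first bound for $|y|\le1$. For $|y|>1$, the probability that $\zeta$ lies in $x+[0,1]y-[0,1]z$ is at most ${\rm e}^{-d^2/2}$, where $d$ is now the distance from $[x,x+y]$ to $[0,z]$. The same inequalities then give the first bound.

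By Taylor's formula for $|y|\le1$, and by the bounds just proved for $|y|>1$,
\[
\frac{\omega(x,y)+\omega(x,-y)}2=\frac{y\T\nabla a(x)y}{2(1+|y|^2)}+O\big((1\wedge|y|^4)G_{j+1,y}(x)\big).
\]
By \eqref{scatter}, the first term on the right has $\mu$-integral $2^{-j-1}\dv a(x)$. Since $\mu$ is symmetric, the second bound follows.

For the last claim we may assume that $\eps_j$ is small. If $z$ were standard Gaussian, $a(x)$ would be a radial function times $x^\perp$, and so would have no divergence. By Lemma \ref{basic}, the density of $z$ differs from $\gamma$ by at most $C\eps_j{\rm e}^{-|z|^2/4}$. Thus $|\dv a|\le C\eps_jG_{j+1,0}$.
\end{proof}

For a window $W=[m_1,m_2)$, write $\theta_W(x)$ for $\theta_{[m_1,m_2]}$ computed along the walk $x+Y_1+\dots+Y_m$.

\begin{prop}\label{window}
Let $W$ be a window of width $N$ in block $b$. For all $x$,
\begin{equation}\label{win1}
\|\theta_W(x)\|_4\le CN^{1/8}\lambda_b^{7/8}\le C\lambda_b.
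\end{equation}
If $i<k'$ is a level and $|x-x'|_i\le1$, then
\begin{equation}\label{win2}
\|\theta_W(x)-\theta_W(x')\|_4\le C2^{-(b-b(i))/100}\lambda_b.
\end{equation}
\end{prop}

\begin{proof}
For a bounded function $f$, let $\mathcal Q=\sum_{m\in W}\int(f^2+f^4)(S_m,y)\,\mu(\dd y)$. The Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bur} gives
\begin{equation}\label{ros}
\Big\|\sum_{m\in W}f(S_m,Y_{m+1})\Big\|_4\le\Big\|\sum_{m\in W}\int f(S_m,y)\,\mu(\dd y)\Big\|_4+C\|\mathcal Q\|_2^{1/2}+C\|\mathcal Q\|_1^{1/4}.
\end{equation}

Let $(\zeta_j)_{j\ge j_0}$ be a centred Gaussian sequence with independent increments and covariances $\Sigma_j$, independent of the walk. Put $\theta_W^{(i)}=\sum_{m\in W}\bE\angle(S_m-\zeta_i,Y_{m+1})$. Let $\omega_j$ be the function of Lemma \ref{form} with $\zeta=\zeta_j$ and $z=\zeta_{j+1}-\zeta_j$, and define $\omega_*$ by
\[
2\pi\omega_*(x,y)=\bE\big[\angle(x,y)-\angle(x-\zeta_{j_0},y)-\angle(x,-\zeta_{j_0})+\angle(x+y,-\zeta_{j_0})\big].
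\]
This function is bounded, and it equals $\bE\,\iota(x,y;\zeta_{j_0})$ unless $[x,x+y]$ contains the origin. By \eqref{chord}, $|\omega_*(x,y)|\le CG_{j_0,y}(x)$ in both cases. Summing \eqref{para} along the two polygons gives, for $j_0\le i\le k$,
\begin{equation}\label{decomp}
\theta_W-\theta_W^{(i)}=2\pi\sum_{m\in W}f_i(S_m,Y_{m+1})+\chi_i(S_{m_1})-\chi_i(S_{m_2}),
\end{equation}
where
\[
f_i=\omega_*+\sum_{j<i}\omega_j,\qquad\chi_i(x)=\bE\Big[\angle(x,-\zeta_{j_0})+\sum_{j<i}\angle(x-\zeta_j,\zeta_j-\zeta_{j+1})\Big].
\]

\emph{The sum.} Put $r_j=1\wedge|y|_j$. This sequence is non-increasing, and $r_{j+1}\le r_j/\sqrt2$ once $|y|_j\le1$. Hence $\sum_{j\le j'<k}r_{j'}\le C(u(j+1,y)-j)\,r_j$. Expand the powers of $f_i$ and group the terms according to their lowest level. By Lemma \ref{form},
\[
(f_i^2+f_i^4)(x,y)\le CG_{j_0,y}(x)+C\sum_{j<i}r_j^2\,(u(j+1,y)-j)^3\,G_{j+1,y}(x).
\]
By \eqref{int2} and \eqref{int0}, the corresponding $\mathcal Q$ satisfies $\|\mathcal Q\|_4\le C\sum_{j\le i}\rho_j$. By Lemma \ref{form}, \eqref{int4} and \eqref{int0}, the first term on the right of \eqref{ros} is at most $C\rho_{j_0}+C\sum_{j<i}\delta_j\rho_j$. So, by \eqref{sums}, the sum in \eqref{decomp} has $L^4$ norm at most $C2^{-(b-b(i))/100}\Gamma$.

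\emph{The end points.} Let $\sigma_j^2$ be the largest eigenvalue of $\Sigma_j$. Then $|\chi_i(x)|\le C\sum_{j\le i}(1\wedge\sigma_j/|x|)$. By \eqref{mom},
\begin{equation}\label{sigma}
\E[1\wedge(|Y|^2/\sigma_j^2)]\ge2^{-j}.
\end{equation}
Lemma \ref{conc} therefore gives $\PP(|S_m|\le R\sigma_j)\le CR(2^j/m)^{1/2}$ for $R\ge1$, whence
\begin{equation}\label{ends}
\|1\wedge\sigma_j/|S_m|\|_4\le C2^{-(k'-j)^+/8},\qquad m\ge2^{k'-1}.
\end{equation}
Thus the end point terms in \eqref{decomp} have $L^4$ norm at most $CN$ when $i=k$, and at most $C2^{-(b-b(i))/8}$ when $i<k'$.

\emph{Proof of \eqref{win1}.} Take $i=k$. It remains to bound $\theta_W^{(k)}$, and at a cost of $\pi$ we may assume that $\Sigma_k=I$. Then $f(x,y)=\bE\angle(x-\zeta_k,y)$ is bounded by $\pi$. It is the line integral along $[x,x+y]$ of the field $x^\perp(1-{\rm e}^{-|x|^2/2})/|x|^2$, which is bounded and has bounded derivative. So $|f(x,y)|\le C(1\wedge|y|)$ and $|f(x,y)+f(x,-y)|\le C(1\wedge|y|^2)$. Since $W$ contains at most $2^{k+1}$ steps, \eqref{mom} and \eqref{ros} give $\|\theta_W^{(k)}\|_4\le C$.

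\emph{Proof of \eqref{win2}.} Apply \eqref{decomp} to both walks. It remains to bound $\theta_W^{(i)}(x)-\theta_W^{(i)}(x')$. By \eqref{para}, this is $2\pi\sum_{m\in W}\omega(S_m,Y_{m+1})$ plus two end point terms, where $\omega$ is the function of Lemma \ref{form} at level $i$ with $z=x-x'$. By \eqref{ros}, \eqref{occ1}, \eqref{int2} and \eqref{int4}, the sum has $L^4$ norm at most $C(\rho_i+\rho_i^{1/4})$. The end point terms are at most $C(1\wedge\sigma_i/|S_m|)$ with $m=m_1,m_2$, and \eqref{ends} applies.
\end{proof}

Put $t_b=2^{k_b}$ for each block. If $b$ is the last block, put $t_{b+1}=n$. With $F_b=\theta_{[t_b,t_{b+1}]}$ we have $\theta_n=\theta_{t_1}+\sum_bF_b$, and $|\theta_{t_1}|\le C$. The next proof follows the coupling approach to weak dependence of Wu \cite{Wu}.

\begin{prop}\label{clt}
Let $\mathcal B$ be a set of consecutive blocks, $F=\sum_{b\in\mathcal B}F_b$ and $s^2=\sum_{b\in\mathcal B}\lambda_b^2$. Then $\|F-\E F\|_4\le Cs$. If $\Var(F)\ge c's^2$, then the Kolmogorov distance from $(F-\E F)/\sqrt{\Var(F)}$ to the standard Gaussian law tends to $0$ with $\max_{b\in\mathcal B}\lambda_b/s$, at a rate depending only on $c'$ and $j_0$.
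\end{prop}

\begin{proof}
Let $\mathcal U_a$ be the collection of steps taken between times $t_a$ and $t_{a+1}$, where $t_0=0$. For $M\ge0$ put $F_b^M=\E[F_b\mid\mathcal U_a,\ b-M\le a\le b]$, and let $F_b^{-1}=\E F_b$. We claim that
\begin{equation}\label{ned}
\|F_b-F_b^M\|_4\le C2^{-M/200}\lambda_b.
\end{equation}
For $M\le0$ this follows from \eqref{win1}, and for $M\ge b$ the left side vanishes. Otherwise let $a=b-M$. Resample the first $t_a$ steps, obtaining $S'$ and $F_b'$, so that $\|F_b-F_b^M\|_4\le\|F_b-F_b'\|_4$. Put $i=k_a+\lfloor M/2\rfloor$. Then $i<k_b$ and $b-b(i)\ge M/2$. By \eqref{kolm} and \eqref{mom},
\[
\PP(|S_{t_a}-S'_{t_a}|_i>1)\le C2^{-M/2}.
\]
Condition on $S_{t_a}$ and $S'_{t_a}$. The shifted interval $[t_b-t_a,t_{b+1}-t_a)$ is still a window in block $b$. Using \eqref{win1} on the exceptional event and \eqref{win2} off it, we get \eqref{ned}.

For fixed $M\ge0$, the variables $F_b^M-F_b^{M-1}$, read in order of decreasing $b$, are martingale differences. By Burkholder's inequality and \eqref{ned}, their sum over $\mathcal B$ has $L^4$ norm at most $C2^{-M/200}s$. Hence, for $M\ge-1$,
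\begin{equation}\label{approx}
\Big\|F-\sum_{b\in\mathcal B}F_b^M\Big\|_4\le C2^{-M/200}s.
\end{equation}
The case $M=-1$ is the first claim.

The sequence $(F_b^M)_b$ is $M$-dependent. For an $M$-dependent sequence of centred variables whose sum has variance $1$, the Kolmogorov distance from the sum to the standard Gaussian law is at most $75(10M+1)^2$ times the sum of the absolute third moments \cite[Theorem 2.6]{CS}. Choose $M$ so large that the right side of \eqref{approx} is small compared with $\sqrt{c'}s$. By \eqref{win1}, the resulting bound is $CM^2c'^{-3/2}\max_{\mathcal B}\lambda_b/s$. Together with \eqref{approx}, this proves the second claim.
\end{proof}

\section{Exchanging strings of steps}\label{exchange}

Let $\Delta(m,T)$ be the change in $\theta_{[m,m+2T]}$ caused by exchanging the strings $(Y_{m+1},\dots,Y_{m+T})$ and $(Y_{m+T+1},\dots,Y_{m+2T})$. The exchange preserves the law of the walk and leaves the path outside $(m,m+2T)$ unchanged.

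Suppose that the intervals $(m_i,m_i+2T_i)$ are disjoint and lie in $[n',n]$. Condition on the positions at their end points. The windings over the intervals and over the gaps between them are then independent, and each exchange preserves the conditional law. Since $\E(\xi-\xi')^2\le4\Var(\xi)$ whenever $\xi$ and $\xi'$ have the same law,
\begin{equation}\label{swap}
\Var(\theta_{[n',n]})\ge\frac14\sum_i\E\big[\Delta(m_i,T_i)^2\big].
\end{equation}

\begin{lem}\label{borsuk}
Let $p_m(x)$ be the $\PP_0$-probability that the polygon $S_m,\dots,S_{3m}$ meets the segment $[0,-x]$. Then, for $m\ge1$,
\[
\PP_x(|\Delta(m,m)|\ge2\pi)\ge\frac1{12}-2p_m(x).
\]
\end{lem}

\begin{proof}
Let $P^1,P^2,P^3$ be independent copies of the linearly interpolated walk from $0$ on $[0,m]$, extended to odd functions on $[-m,m]$. Consider the odd map
\[
f(s_1,s_2,s_3)=P^1_{s_1}+P^2_{s_2}+P^3_{s_3}
\]
on the three faces $\{s_i=m\}$ of the cube $[-m,m]^3$. The coordinate planes cut these faces into twelve squares. By symmetry, the image of the boundary of each square has the law of the following loop $\mathcal L$: follow the walk from $0$ between times $m$ and $3m$, then return along the exchanged walk.

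The three faces form a disc whose boundary is a hexagon, and the antipodal map acts on this hexagon as a half-turn. Suppose that none of the twelve loops meets $[0,-x]$. By Borsuk's theorem that an odd map of the circle has odd degree, the image of the hexagon has odd index about $0$. With coherent orientations, this index is the sum of the indices of the twelve loops. So one of them has non-zero index about $0$, and hence about $-x$.

It follows that, with probability at least $1/12$, the loop $\mathcal L$ either meets $[0,-x]$ or has non-zero index about $-x$. The first event has probability at most $2p_m(x)$. Off it, $|\Delta(m,m)|$ for the walk issued from $x$ is $2\pi$ times the absolute value of that index.
\end{proof}

In a long block an exchange has a much larger effect, and its tail is at least exponential.

\begin{lem}\label{long}
Fix the starting point $x$. There are $c>0$ and numbers $\ell(r)$, $r=1,2,\dots$, independent of $n$, with the following property. If $\ell_b\ge\ell(r)$ and $\lambda_b\le2C_0\ell_b$, then there are $m,T$ with $t_b\le m<m+2T\le t_{b+1}$ and
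\[
\PP_x(|\Delta(m,T)|\ge r\ell_b)\ge c^r.
\]
\end{lem}

\begin{proof}
We fix $r$, let $\ell_b\to\infty$, and omit integer parts.

\emph{Step 1: an almost conformal coordinate.} Let $\kappa>0$ be a small constant, to be chosen in Step 2. By \eqref{blocks}, there is an interval $J=[j_-,j_+]$, with midpoint $j_*$ and length $L\ge\kappa\ell_b/4$, such that $[j_-,j_++2]\subset I_b$ and $\sum_{j\in J}\eps_j\le\kappa$. Put $T=2^{j_+}$ and $h=L/100$. Change coordinates so that $\Sigma_{j_-}=2^{j_-}I$. By Lemma \ref{basic}, the matrices $R_j=(2^{-j}\Sigma_j)^{-1/2}$ satisfy $\|R_j-I\|\le C\kappa$ and $\|R_{j+1}-R_j\|\le C\eps_j$ on $J$. By \eqref{occ1} and \eqref{mom}, for $i\in J$,
\begin{equation}\label{occ2}
\sup_{x'}\E_{x'}\#\{m<T:|S_m|^2\le2^{i+1}\}\le C2^iL,\qquad\PP(|Y|^2>2^{i-2})\le C\eps_i2^{-i}.
\end{equation}

View $R_j$ as a real-linear map of $\mathbb C$, and let $g_j(z)=\log(R_jz/z)$ be the principal branch. Take a smooth $\varphi\ge0$, supported in $(-1,1)$, whose integer translates sum to $1$. Put
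\[
g(z)=\sum_{j\in J}\varphi(\log_2|z|^2-j)\,g_j(z),
\]
so that $|g|\le C\kappa\le1/2$. Define
\[
Z_m=h^{-1}\big(\log(2^{-j_*/2}|S_m|)+g(S_m)+{\rm i}\theta_m-{\rm i}\,\Im g(S_0)\big).
\]
Call a position \emph{central} if it gives $|\Re Z|\le1$. While $Z_m$ is in the disc $D=\{|z|<2\}$, we have $|\log_2|S_m|^2-j_*|\le L/12$.

\emph{Step 2: one round.} Let $\mathcal T=\{|\Re z|\le1,\ \Im z\ge1\}$. Fix a smooth, compactly supported function $U$ that is harmonic in $D$, satisfies $U\ge c_1>0$ on $[-1,1]$, and satisfies $U\le0$ outside $D\cup\mathcal T$. To construct it, take the Poisson integral of a smooth bump on $\partial D$ supported inside $\mathcal T$, subtract a small constant, extend smoothly and cut off close to $\overline D$. We set $U(Z_m)=0$ when $S_m=0$.

Suppose that $Z_m\in D$ and $S_m=z$, with $2^j\le|z|^2<2^{j+1}$. Let $f(y)$ be the value of $U(Z_{m+1})$ when $Y_{m+1}=y$. For $|y|\le|z|/2$,
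\[
h(Z_{m+1}-Z_m)=\log\frac{R_j(z+y)}{R_jz}+(g-g_j)(z+y)-(g-g_j)(z).
\]
On this range, for $1\le p\le4$, the $p$-th derivatives of $g-g_j$ are $O(2^{-pj/2}\sum_{|i-j|\le5}\eps_i)$, and those of $f$ are $O(2^{-pj/2}/h)$. Without the terms in $g-g_j$, the function $f$ would be harmonic in $R_jy$ near $0$. Therefore
\[
|\tr(\Sigma_j\nabla^2f(0))|\le Ch^{-1}\sum_{|i-j|\le5}\eps_i.
\]
For $|y|>|z|/2$, since $U$ is bounded and Lipschitz,
\[
h|f(y)-f(0)|\le C+C\sum_{i=j}^{j+L/4}\mathbf 1_{\{|y|^2>2^i\}}+C\sum_{i=j-L/4}^j\mathbf 1_{\{|z+y|^2\le2^i\}}.
\]
Expand as in Lemma \ref{form}, using symmetry, \eqref{scatter}, \eqref{mom} and \eqref{occ2}. We obtain
\[
h|\E f(Y)-f(0)|\le C\sum_{i\in J,\ i\ge j-5}2^{-i}\eps_i+C\sum_{i=j-L/4}^j\PP\big(|Y|^2>2^{j-2},\ |z+Y|^2\le2^i\big).
\]

Start from a central point. Let $\tau$ be the exit time of $Z$ from $D$, and let $T'=2^{j_*+L/4}$. We sum the last bound over $m<\tau\wedge T'$ and take expectations. By \eqref{occ2}, the first terms contribute at most $CL\sum_j\sum_{i\ge j-5}2^{j-i}\eps_i\le C\kappa L$. For the second terms, fix the value $y$ of $Y$ and apply \eqref{occ2} to the walk $S+y$. They contribute at most $CL\sum_j\sum_{i\le j}2^{i-j}\eps_j\le C\kappa L$. Since $h=L/100$,
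\[
\E\,U(Z_{\tau\wedge T'})\ge c_1-C\kappa.
\]
Choose $\kappa$ so that the right side is at least $c_1/2$. By \eqref{occ2} again, $\E[\tau\wedge T']\le CL2^{j_*+L/12}=o(T')$. Hence, uniformly over central starting points,
\[
\PP(\tau\le T',\ Z_\tau\in\mathcal T)\ge c_2>0.
\]
On this event the walk ends at a central point, and its winding in the original coordinates has increased by at least $h-1-\pi\ge h/2$.

\emph{Step 3: conclusion.} From now on windings are measured in the original coordinates. Start from a central point $z$. By \eqref{kolm}, with probability $1-o(1)$ the walk stays within distance $|z|/2$ of $z$ for $2^{j_-}$ steps, and so winds by at most $\pi$ during that time. Applying \eqref{win1} to the remaining time, we find $C_2$ such that $\PP_z(|\theta_t|\le C_2\ell_b)\ge1/2$ for all $t\in[T/2,T]$.

For fixed $p$, a sequence of $p$ successful rounds takes at most $pT'\le T/2$ steps. By the strong Markov property,
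\[
\PP_z(\theta_T\ge ph/2-C_2\ell_b)\ge c_2^p/2,\qquad\PP_z(\theta_T\le C_2\ell_b)\ge1/2.
\]
As $h\ge\kappa\ell_b/400$, we can choose $p\le Cr$ with $ph/2\ge(r+1+2C_2)\ell_b$.

Take $m=2^{j_*}$. By \eqref{kolm} and Lemma \ref{return}, $|\log_2|S_m|^2-j_*|\le h$ with $\PP_x$-probability $1-o(1)$, and then $S_m$ is central. Given $S_m$, the windings of the original and the exchanged walk over $[m,m+T]$ are independent. So they differ by at least $(r+1)\ell_b$ with probability at least $c_2^p/8$. Finally, $[m+T,m+2T)$ is a window of width $2$ in block $b$. By \eqref{win1}, the winding of either walk over it has $L^4$ norm $O(\ell_b^{7/8})$, and exceeds $\ell_b/2$ in absolute value with probability $o(1)$. The lemma follows.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{univ}]
Here $j_0=2$, so all constants are absolute. By \eqref{win1} and \eqref{Vell}, $\|\theta_n\|_4\le C+C\sum_b\lambda_b\le C\log n$; the cases $n<4$ are trivial.

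Since $\mu$ charges no line through the origin, almost surely no step after the first passes through the origin. Thus $p_m(0)=0$, and Lemma \ref{borsuk} gives $\E_0[\Delta(m,m)^2]\ge\pi^2/3$. Now apply \eqref{swap} to the intervals $(3^i,3^{i+1})$ with $0\le i<\lfloor\log_3n\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend on $\mu$ and on the starting point $x$.

(i) Proposition \ref{clt} and \eqref{Vell} give $\|\theta_n-\E\theta_n\|_4\le C\sqrt{V_n}$. It remains to bound the variance from below. Call a block \emph{good} if $\ell_b\ge\ell(1)$ and $\lambda_b\le2C_0\ell_b$. By \eqref{swap} and Lemma \ref{long},
\begin{equation}\label{good}
\Var(\theta_n)\ge c\sum_{b\text{ good}}\ell_b^2.
\end{equation}
By \eqref{Vell}, the blocks with $\lambda_b>2C_0\ell_b$ carry at most a quarter of $\sum_b\ell_b^2$. The blocks with $\ell_b<\ell(1)$ carry at most $\ell(1)K$. It is therefore enough to show that $\Var(\theta_n)\ge cK$ for large $n$.

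If $A_j$ is bounded, the last block is eventually good and has length asymptotic to $K$, so \eqref{good} suffices. If $A_j\to\infty$, then $w(j_0,k)\to0$ as $k\to\infty$. By \eqref{chord}, a segment $[z,z+y]$ that meets $[0,-x]$ satisfies $G_{j_0,y}(z)\ge c$. The interval $[m,3m)$ is covered by three windows of width $1$, so the second bound in \eqref{int0} shows that $p_m(x)\to0$. Lemma \ref{borsuk} and \eqref{swap}, applied to the intervals $(3^i,3^{i+1})$, then give $\Var(\theta_n)\ge cK$.

(ii) and (iii). Since $V_n$ increases to infinity, (a) is equivalent to $\max_{k\le K}v_k^2/V_n\to0$. By \eqref{Vell}, it is therefore equivalent to $\max_b\ell_b^2/V_n\to0$. As $\max_b\lambda_b\le C_0\max_b\ell_b$, Proposition \ref{clt} and (i) show that (a) implies (b). Clearly (b) implies (c).

Suppose that (a) fails. Along a subsequence, the longest block then satisfies $\ell_b\ge\eps\sqrt{\Var(\theta_n)}\to\infty$ for some $\eps>0$, and it also satisfies $\lambda_b\le C_0\ell_b$. Passing to a further subsequence, we may assume that the variables in (b) converge in law to some $\xi$. The exchanged walk has the law of the original one, so Lemma \ref{long} gives, for each integer $r\ge1$ and all large $n$ in the subsequence,
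\[
2\,\PP(|\theta_n-\E\theta_n|\ge r\ell_b/2)\ge c^r.
\]
Hence $\PP(|\xi|\ge r\eps/2)\ge c^r/2$ for all such $r$, which proves (iii). In particular $\xi$ is neither degenerate nor Gaussian. By the convergence of types theorem, (c) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heavy}]
Recall that $\sigma_j^2$ is the largest eigenvalue of $\Sigma_j$, so that $\sigma_j\to\infty$ and $|y|_j\ge|y|/\sigma_j$. By \eqref{mom}, \eqref{tail} and \eqref{sigma}, for large $j$,
\begin{equation}\label{epslow}
C\eps_j\ge2^j\,\PP(|Y|>\sigma_j)\ge c_0.
\end{equation}
So the blocks have bounded length, $v_k$ is bounded, and Theorem \ref{main} applies. That regular variation implies \eqref{tail} is Karamata's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levy}]
For $h>0$ consider the walk $S_m=X_{mh}$. Every non-zero linear functional of $X$ has infinite L\'evy measure, so the law of $X_h$ charges no line. Thus $j_0=2$ and $p_m(0)=0$.

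Fix $r>0$ and put $a=h\Pi(|y|>r)$. Changing the sign of the first jump longer than $r$ shows that $\PP(|X_h|>r)\ge\frac12(1-{\rm e}^{-a})$. Separating the jumps longer than $r$ from the others shows that $\E[1\wedge(|X_h|^2/r^2)]\le1\wedge(a/c_0)$. As $c_0\le1$, the step distribution satisfies \eqref{tail} for all $r>0$, with the constant $c_0/4$. By \eqref{epslow} and \eqref{blocks}, all the $\ell_b$ and $\lambda_b$ are bounded by a constant that depends only on $c_0$.

Let $t/s$ be large, let $h\le s/4$, and put $n'=\lceil s/h\rceil$ and $n=\lceil t/h\rceil$. The winding of the walk over $[n',n]$ is a sum of consecutive $F_b$, whose number is of order $\log(t/s)$, plus the winding over one further window. The latter is bounded in $L^4$ by \eqref{win1}. Lemma \ref{borsuk} and \eqref{swap}, applied to the intervals $(3^in',3^{i+1}n')$, bound the variance below by $c\log(t/s)$. Proposition \ref{clt} then gives the matching upper bound and the Gaussian approximation as $t/s\to\infty$. All these estimates are uniform in $h$.

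Finally, fix $s$ and $t$ and let $h\downarrow0$. Almost surely, the filled-in path on $[s,t+1]$ stays at a positive distance from the origin and is continuous at $s$ and $t$. For small $h$, its restriction to each mesh interval therefore lies in a convex set that avoids the origin. Hence the winding of the walk converges almost surely to $\theta_{[s,t]}$. By \eqref{win1} the fourth moments are bounded uniformly in $h$, so the mean and variance converge as well, and the estimates pass to the limit.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bel} C. B\'elisle. Windings of random walks. \emph{Ann. Probab.} 17 (1989), 1377--1402.
\bibitem{BW} J. Bertoin and W. Werner. Stable windings. \emph{Ann. Probab.} 24 (1996), 1269--1279.
\bibitem{Budd} T. Budd. Winding of simple walks on the square lattice. \emph{J. Combin. Theory Ser. A} 172 (2020), 105191.
\bibitem{Bur} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.
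\bibitem{CS} L. H. Y. Chen and Q.-M. Shao. Normal approximation under local dependence. \emph{Ann. Probab.} 32 (2004), 1985--2028.
\bibitem{DV} R. A. Doney and S. Vakeroudis. Windings of planar stable processes. \emph{S\'eminaire de Probabilit\'es XLV} (2013), 277--300.
\bibitem{DSW} R. M. Dudley, S. Sidenko and Z. Wang. Differentiability of $t$-functionals of location and scatter. \emph{Ann. Statist.} 37 (2009), 939--960. Numbering as in the long version, arXiv:0801.3052.
\bibitem{EH} P. Erd\H{o}s and G. A. Hunt. Changes of sign of sums of random variables. \emph{Pacific J. Math.} 3 (1953), 673--687.
\bibitem{Ess} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.
\bibitem{Hal} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8 (1977), 197--211.
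\bibitem{KT} J. T. Kent and D. E. Tyler. Redescending $M$-estimates of multivariate location and scatter. \emph{Ann. Statist.} 19 (1991), 2102--2119.
\bibitem{KV} A. E. Kyprianou and S. M. Vakeroudis. Stable windings at the origin. \emph{Stochastic Process. Appl.} 128 (2018), 4309--4325; arXiv:1605.06872.
\bibitem{Mar} R. A. Maronna. Robust $M$-estimators of multivariate location and scatter. \emph{Ann. Statist.} 4 (1976), 51--67.
\bibitem{Shi} Z. Shi. Windings of Brownian motion and random walks in the plane. \emph{Ann. Probab.} 26 (1998), 112--131.
\bibitem{Spi} F. Spitzer. Some theorems concerning 2-dimensional Brownian motion. \emph{Trans. Amer. Math. Soc.} 87 (1958), 187--197.
\bibitem{Wu} W. B. Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.
\end{thebibliography}

\end{document}
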